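\documentclass[11pt]{article}
\usepackage[margin=3.1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{Integral solutions of Picard-Fuchs equations\\ of Kobayashi geodesics via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bogo's theorem that the Picard-Fuchs equations of a genus zero affine Kobayashi geodesic have $S$-integral holomorphic solutions at a cusp. The solution is obtained as the residue of a Laurent series with integral coefficients, which Hensel's lemma produces from the torus lying over the cusp. The proof needs no approximate solutions, no Cartier operator and no uniformization, and it does not enlarge the set~$S$.
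\end{abstract}

At a singular point with exponents $(0,0)$, the holomorphic solution of a second-order Fuchsian equation is computed by a recursion that divides by $n^2$ at the $n$-th step. Equations for which no denominators appear, such as those of Ap\'ery and Zagier~\cite{Za}, are therefore exceptional. Bouw and M\"oller~\cite{BM} found examples with non-arithmetic monodromy, attached to Teichm\"uller curves in genus two, and M\"oller and Zagier~\cite{MZ} explained one of them by means of Hilbert modular forms. The general result is due to Bogo~\cite[Theorem~1]{Bo}.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $L_1,\dots,L_g$ be the normalized Picard-Fuchs operators of a genus zero affine Kobayashi geodesic with an integral model over $R=\OO_K[S^{-1}]$. If $L_j$ has exponents $(0,0)$ at $t=0$, then its solution $y_j=1+O(t)$ lies in $R[\![t]\!]$.
\end{theorem*}

The proof in~\cite{Bo}, like that in~\cite{BM}, starts from the solutions modulo $p^m$ given by Katz's expansion coefficients~\cite{Ka}. It shows that they are non-zero by analysing the iterates of the Cartier operator on a Hilbert modular variety, bounds their degrees using the recursion, and passes to the limit.

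We construct an exact solution in one step. Modulo $\fp$ and $t$, the abelian variety becomes a torus, and an eigenform $\omega$ restricts to $c\,dx/x$, with $c\ne0$, on one of its factors $\mathbb{G}_m$. Hensel's lemma lifts this factor to a point of the family whose coordinates are Laurent series in $x$ with integral coefficients. The residue of $\omega$ along this point is an integral power series in $t$, and it is a unit because it reduces to $c$. It solves the Picard-Fuchs equation because exact forms have no residue.

The principle that a period over a vanishing cycle is a constant term is classical. Christol~\cite{Ch} and Andr\'e~\cite[Chapter~IX]{An} use it, on a degeneration with normal crossings, to show that such periods are globally bounded; see also~\cite{vS}. That conclusion does not specify the excluded primes. Beukers and Vlasenko~\cite[\S2]{BV} use constant terms as horizontal period maps for hypersurfaces in tori. The recent preprint~\cite[Theorem~6.1.5]{HLF} obtains formal solutions of Picard-Fuchs equations over a field from residues on higher local fields, and we claim no novelty for Proposition~\ref{prop:res} when $V$ is a field. Daw and Orr~\cite{DO} construct the period series at a multiplicative degeneration from the formal uniformization of Raynaud and Faltings--Chai. Differentiating in \'etale coordinates is also the mechanism behind~\cite{Ka}. Our contribution is the observation that it suffices to lift a single point from the closed fiber. This replaces both the normal crossings model and the uniformization, and it works at every prime outside $S$. The congruences and other applications in~\cite{Bo} are not treated here.

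\section{Integrality of the holomorphic solutions}

Sections~\ref{sec:PF} and~\ref{sec:model} fix the setting of the theorem. The proof is in Sections~\ref{sec:res} and~\ref{sec:proof}.

\subsection{The normalized Picard-Fuchs operators}
\label{sec:PF}

Let $Y$ be an affine Kobayashi geodesic of genus zero with coordinate $t$, and put $\partial=d/dt$. We work in the setting of~\cite{Bo}, which rests on~\cite{MV}. Thus $Y$ carries a family of $g$-dimensional abelian varieties, defined over a number field $K\subset\C$, with multiplication by the ring of integers $\OO_F$ of a totally real field of degree $g$. Its first de Rham cohomology is a sum of $g$ flat bundles of rank two, one for each embedding of $F$. The $j$-th summand contains a line bundle $\mathcal{L}_j$ of holomorphic eigenforms, which is not preserved by the Gauss-Manin connection. Nothing else about Kobayashi geodesics will be used.

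A non-zero rational section $\omega$ of $\mathcal{L}_j$ is annihilated in cohomology by a unique monic operator $L_\omega\in K(t)[\partial]$ of order two. This operator is Fuchsian with rational exponents, and its local solutions are spanned by the periods of $\omega$. Let $s_c$ be its smaller exponent at $c\in\C$. The \emph{normalized Picard-Fuchs operator} is
\begin{equation}
\label{eq:norm}
L_j\;=\;h^{-1}\circ L_\omega\circ h\,,\qquad h\;=\;\prod_{c\in\C}(t-c)^{s_c}\,.
\end{equation}
Its smaller exponent is $0$ at every finite point, which is the normalization of~\cite{Bo}. It does not depend on $\omega$: multiplying $\omega$ by a rational function multiplies $h$ by the same function, up to a constant.

At a cusp $c$ the two exponents are equal. This is part of the Riemann scheme assumed in~\cite[Theorem~1]{Bo}, and it is also automatic. Indeed, a suitable ratio $\tau$ of periods takes values in the upper half-plane and changes by $\pm1$ around $c$. So $e^{2\pi i\tau}$ is single-valued and bounded, and $\tau$ is a non-zero multiple of $\log(t-c)$ plus a holomorphic function. Conversely, a point with equal exponents has a logarithmic solution, hence infinite local monodromy, and is a cusp.

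\subsection{The integral model}
\label{sec:model}

Let $R=\OO_K[S^{-1}]$, and let $t=0$ be a cusp. In~\cite[\S\S1.3, 1.5]{Bo}, an integral model is a family over the compactified curve $\overline{Y}$, induced by an $R$-morphism from $\overline{Y}$ to a toroidal compactification $\mathcal{M}_F^*$ of the Hilbert modular variety. It has good reduction outside $S$, and $t$ is a coordinate over $R$. The set $S$ contains the primes that ramify in $F$ or divide the order of an elliptic point. Of these hypotheses we retain only that there is a polynomial $E\in R[t]$, with $E(0)=1$, such that:
\begin{itemize}
\item[(M1)] the family and its $\OO_F$-action extend to a semi-abelian scheme $G$ over $R[t,1/E]$, whose fibers along $t=0$ are tori;
\item[(M2)] the discriminant of $F$ is invertible in $R$, and so are the orders of the eigenvalues of the local monodromy at the roots of $E$.
\end{itemize}
For a model as in~\cite{Bo}, take $E=\prod_e(1-t/e)$, the product over the finite elliptic points. It lies in $R[t]$ because, by good reduction, no elliptic point meets the cusp modulo a prime of $R$. Take for $G$ the pull-back of the universal semi-abelian scheme on $\mathcal{M}_F^*$, whose fibers over the boundary are tori~\cite{Ra}. The whole section $t=0$ maps to the boundary, since its generic point does and the boundary is closed. Finally, the order of the monodromy at an elliptic point divides the order of its stabilizer. The conventions needed when $-1$ belongs to the monodromy group are discussed in Remark~\ref{rmk:sign}.

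\subsection{Residues as solutions}
\label{sec:res}

We use the standard description of the Gauss-Manin connection~\cite{KO}. For a smooth scheme over $k(t)$, with $k$ of characteristic zero, the connection is compatible with extension of $k$ and with restriction to open subsets. On an affine scheme with \'etale coordinates $u_1,\dots,u_d$, the group $H^1_{\mathrm{dR}}$ consists of closed forms modulo exact forms, and
\begin{equation}
\label{eq:GM}
\nabla_{\partial}\Bigl[\sum_i a_i\,du_i\Bigr]\;=\;\Bigl[\sum_i D(a_i)\,du_i\Bigr]\,,
\end{equation}
where $D$ is the derivation that extends $\partial$ and kills $u_1,\dots,u_d$.

Let $V$ be a complete discrete valuation ring or a field, with residue field $\kappa$ and with fraction field $k$ of characteristic zero. Let $\fm$ be the maximal ideal of $V[\![t]\!]$, and let $W\subset V[\![t]\!]$ be the localization of $V[t]$ at $\fm\cap V[t]$. Define
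\[
\Lambda\;=\;\varprojlim_n\,\bigl(V[\![t]\!]/\fm^n\bigr)(\!(x)\!)\;=\;\Bigl\{\sum_{r\in\Z}b_rx^r\;:\;b_r\in V[\![t]\!],\ \ b_r\to0\ \text{$\fm$-adically as }r\to-\infty\Bigr\}\,.
\]
The derivations $\partial_t$ and $\partial_x$ act on $\Lambda$ term by term. The coefficient of $x^{-1}$ defines a $V[\![t]\!]$-linear map $\Res\colon\Lambda\to V[\![t]\!]$, which commutes with $\partial_t$ and vanishes on $\partial_x\Lambda$.

\begin{proposition}
\label{prop:res}
Let $X$ be a smooth $W$-scheme, and let $\omega$ be a relative one-form on $X$ that is closed on the generic fiber. Let $L\in k(t)[\partial]$ annihilate the class of $\omega$ in $H^1_{\mathrm{dR}}(X_{k(t)})$. Suppose that the closed fiber $X_\kappa$ has a $\kappa(\!(x)\!)$-point $\lambda$ such that $\lambda^*\omega\in\kappa(\!(x)\!)\,dx$ has non-zero residue. Then $L$ has a solution in $V[\![t]\!]^\times$.
\end{proposition}

\begin{proof}
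Choose an affine neighborhood $\Spec A\subset X$ of the image of $\lambda$ that is \'etale over $W[u_1,\dots,u_d]$, and write $\omega=\sum a_i\,du_i$ with $a_i\in A$. Let $L$ act on $A\otimes_Wk(t)$ through $D$. By~\eqref{eq:GM}, there is an $f\in A\otimes_Wk(t)$ with
\begin{equation}
\label{eq:exact}
L(a_i)\;=\;\frac{\partial f}{\partial u_i}\,,\qquad i=1,\dots,d\,.
\end{equation}
After multiplying $L$ and $f$ by a common non-zero element of $W$, we may assume that $L\in W[\partial]$ and $f\in A$. Then~\eqref{eq:exact} holds in $A$, which is flat over $W$.

Lift the coordinates $\lambda^*u_i\in\kappa(\!(x)\!)$ to series $\xi_i\in V(\!(x)\!)$, \emph{independent of $t$}. The ring $\Lambda$ is an inverse limit of nilpotent thickenings of $\kappa(\!(x)\!)$, and $A$ is \'etale over $W[u_1,\dots,u_d]$. Hence $\lambda^*$ lifts to a homomorphism of $W$-algebras
\[
\phi\colon A\to\Lambda\,,\qquad \phi(u_i)=\xi_i\,.
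\]
This is Hensel's lemma. Writing $\xi_i'=\partial_x\xi_i$, we have the chain rules
\[
\partial_t\,\phi(a)\;=\;\phi(Da)\,,\qquad
\partial_x\,\phi(a)\;=\;\sum_i\phi\Bigl(\frac{\partial a}{\partial u_i}\Bigr)\,\xi_i'\qquad(a\in A)\,.
\]
Indeed, in each identity the two sides are $V$-derivations $A\to\Lambda$ that agree on $t,u_1,\dots,u_d$, and so they agree on $A$ by \'etaleness.

Put $w=\sum_i\phi(a_i)\,\xi_i'$ and $z=\Res w\in V[\![t]\!]$. Since $\partial_t\xi_i'=0$, the chain rules and~\eqref{eq:exact} give
\[
Lz\;=\;\Res\sum_i\phi\bigl(L(a_i)\bigr)\,\xi_i'\;=\;\Res\,\partial_x\phi(f)\;=\;0\,.
\]
Modulo $\fm$, the form $w\,dx$ is $\lambda^*\omega$. Therefore $z\not\equiv0\bmod\fm$, and $z$ is a unit.
\end{proof}

\begin{corollary}
\label{cor:torus}
In Proposition~\ref{prop:res}, a point $\lambda$ exists if $X_\kappa\simeq\mathbb{G}_m^g$ and $\omega$ restricts to a non-zero invariant form on $X_\kappa$.
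\end{corollary}

\begin{proof}
The restriction is $\sum c_i\,d\chi_i/\chi_i$ in the coordinates $\chi_1,\dots,\chi_g$ of the torus, with $c_1\neq0$, say. The point $\lambda=(x,1,\dots,1)$ gives $\lambda^*\omega=c_1\,dx/x$.
\end{proof}

\subsection{Proof of the integrality theorem}
\label{sec:proof}

\begin{theorem}
\label{thm:main}
Let $Y$ be a genus zero affine Kobayashi geodesic, let $j\in\{1,\dots,g\}$, and suppose that $L_j$ has exponents $(0,0)$ at $t=0$. Assume that $Y$ has a model over $R=\OO_K[S^{-1}]$ satisfying \textup{(M1)} and \textup{(M2)}, as is the case for the integral models of~\cite{Bo}. Then the solution $y_j=1+\sum_{n\ge1}y_{j,n}t^n$ of $L_j$ has coefficients in $R$.
\end{theorem}

\begin{proof}
The recursion shows that $y_j\in K[\![t]\!]$, so it suffices to prove integrality at each maximal ideal $\fp$ of $R$. For this we may enlarge $K$, and we assume that it contains the conjugates of $F$ and the roots of $E$. The inverses of these roots lie in $R$, because $E\in R[t]$ and $E(0)=1$. Let $V$ be the completed maximal unramified extension of $R_\fp$, and let $p$ be its residue characteristic.

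\emph{A unit solution.} By (M2), $\OO_F\otimes R_\fp\simeq R_\fp^{\,g}$. So the module of invariant differentials of $G$ over $R_\fp[t,1/E]$ is the direct sum of $g$ eigenmodules, each projective of rank one. They are free, since $R_\fp[t,1/E]$ is factorial. Let $\omega$ generate the $j$-th one. It is then non-zero on every fiber of $G$ over this ring. By (M1), the closed fiber of $G_W$ is a torus, and it splits because $\kappa$ is algebraically closed. Proposition~\ref{prop:res} and Corollary~\ref{cor:torus} give a solution $z\in V[\![t]\!]^\times$ of $L_\omega$.

\emph{The normalizing factor.} We compute $L_j$ from this $\omega$ by~\eqref{eq:norm}. For $c\in\C$ there are three cases.
\begin{itemize}
\item $E(c)\neq0$ and $G_c$ is an abelian variety. The periods of $\omega$ are holomorphic at $c$ and do not all vanish there, so $s_c=0$.
\item $E(c)\neq0$ and $G_c$ is not an abelian variety, so that $c$ is a cusp. The character group of the toric part of $G_c$ is a non-zero $\OO_F$-module, so it has rank $g$ and $G_c$ is a torus. Proposition~\ref{prop:res} and Corollary~\ref{cor:torus}, with $V$ replaced by $\C$ and $t$ by $t-c$, show that $0$ is an exponent of $L_\omega$ at $c$. The two exponents are equal, so $s_c=0$.
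\item $E(c)=0$. Then $e^{2\pi is_c}$ is an eigenvalue of the local monodromy, so $s_c\in\Z_{(p)}$ by (M2). Since $1/c\in V$, the binomial series $(1-t/c)^{s_c}$ lies in $1+tV[\![t]\!]$.
\end{itemize}
Up to a constant factor, therefore, $h\in1+tV[\![t]\!]$, and $z/h\in V[\![t]\!]^\times$ is a solution of $L_j$. As the exponents at $0$ are $(0,0)$, a power series solution is determined by its constant term. Hence $y_j=z/(z(0)h)\in V[\![t]\!]$.
\end{proof}

\begin{example}
The proof of Proposition~\ref{prop:res} is effective. For $p$ odd, take the Legendre curve $v^2=u(u-t)(1-u)$ with $\omega=du/v$, and let $\lambda$ be a branch at the node of the closed fiber. With the coordinate $u$ and $\xi=x$, one gets $\phi(v)=x(1-x)^{1/2}(1-t/x)^{1/2}$ and the classical formula
\[
z\;=\;\Res\frac{1}{x\,(1-x)^{1/2}(1-t/x)^{1/2}}\;=\;\sum_{n\ge0}\binom{2n}{n}^2\Bigl(\frac{t}{16}\Bigr)^n\,.
\]
\end{example}

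\section{Remarks on the set of excluded primes}

\begin{remark}
Conditions (M1) and (M2) hold for some finite $S$ whenever the monodromy at the cusp $t=0$ is unipotent. Let $E$ vanish at the other finite cusps and at the finite elliptic points. By Grothendieck's criterion, the identity component of the N\'eron model over $K[t,1/E]$ is semi-abelian. Its fiber at $t=0$ is a torus, and it spreads out to $R[t,1/E]$ for $S$ large enough.

In~\cite{Bo}, the set $S$ also contains the primes that ramify in $K$ and those for which the solution space modulo $p$ has dimension greater than one. These conditions were not used above. Nor did we need any condition on the reduction of the apparent singularities of $L_j$.
\end{remark}

\begin{remark}
\label{rmk:sign}
If one passes from the orbifold $\overline{Y}$ to the $t$-line, or replaces the family by a quadratic twist, the local monodromies are only prescribed up to sign. The operators $L_j$ are unchanged, and neither of the two possible effects costs a prime.

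First, the monodromy at $t=0$ may be the negative of a unipotent matrix, so that (M1) holds only after the substitution $t=s^2$. The proof, run in the variable $s$, gives $y_j(s^2)\in R[\![s]\!]$, which is the same conclusion.

Second, the eigenvalues at a root $e$ of $E$ may have twice the expected order, which matters only for $p=2$. However, the condition on these orders in (M2) is automatic if the roots of $E$, the cusps and $\infty$ stay distinct modulo $\fp$. This is the usual meaning of good reduction for a punctured line (cf.~\cite[\S1.2]{BL}). To see this, choose an odd prime $\ell\neq p$. Near the reduction of $e$, the $\ell$-torsion of $G$ is finite \'etale outside the regular divisor $t=e$, whose generic point has characteristic zero. By Abhyankar's lemma~\cite[XIII, 5.2--5.3]{SGA}, its ramification index $m$ along this divisor is prime to $p$. The local monodromy $T$ thus satisfies $T^m\equiv1\bmod\ell$. A root of unity congruent to $1$ modulo $\ell$ equals $1$, so the eigenvalues of $T$ have order dividing $m$.
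\end{remark}

\end{document}
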